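\documentclass{amsart}
\usepackage{amsmath,amssymb,amscd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}
\newcommand{\IA}{\mathbb A}
\newcommand{\IG}{\mathbb G}
\newcommand{\IK}{\mathbb K}
\newcommand{\IP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\wt}{\widetilde}

\begin{document}
\title[Morphisms with stable simple singularities]{Desingularization of morphisms preserving stable simple singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

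\begin{abstract}
We extend partial resolution of singularities from varieties to morphisms. Let $f$ be a projective morphism in characteristic zero, with target of any dimension. Suppose that, over an open set $U$, $f$ is stable in the sense of Mather and has only simple (ADE) singularities. We construct orbifold modifications of the source and target, trivial over $U$, after which $f$ is toroidal except at stable simple singularities transverse to the boundary. Without the stability hypothesis, we obtain a weak semistable reduction that leaves the fibres with simple singularities untouched. The latter assertion fails already for simple elliptic surface singularities.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}
Partial desingularization removes all singularities outside a given class, without touching those in the class. For varieties in characteristic zero, it is known for simple normal crossings \cite{Ko,BM}, for stable simple normal crossings \cite{BV} and, if orbifolds are allowed, for normal crossings \cite{BB,W2,AT}. This article treats the corresponding problem for morphisms, where the natural singularities to keep are the stable ones: folds, cusps, swallowtails, and so on. The desingularization theorems for morphisms of \cite{AK,ALT,ATW2} end with a toroidal morphism, so they have to modify every cusp. Our main result (Theorem \ref{thm:main}) preserves all stable singularities of types $A$, $D$ and $E$, and introduces only toroidal singularities in addition. There is no restriction on dimensions.

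We work over an algebraically closed field $\IK$ of characteristic zero. Varieties are irreducible, points are closed, and local statements refer to the \'etale topology. An \emph{orbifold} is an integral separated Deligne--Mumford stack of finite type with trivial generic stabilizer; it need not be smooth. A \emph{modification} is a proper birational morphism of orbifolds.

The \emph{simple singularities} of dimension $d\geq0$ are the hypersurfaces $(h=0)\subset\IA^{d+1}$, where $h$ is one of
\begin{gather*}
A_k:\ x^{k+1}\ \ (k\geq1),\qquad D_k:\ x^2y+y^{k-1}\ \ (k\geq4),\\
E_6:\ x^3+y^4,\qquad E_7:\ x^3+xy^3,\qquad E_8:\ x^3+y^5,
\end{gather*}
plus the sum of the squares of the remaining variables. Each $h$ is homogeneous of weight $1$ for weights $\omega=(\omega_1\geq\cdots\geq\omega_{d+1})$. Let $g_1,\ldots,g_\mu$ be a monomial basis of its Jacobian algebra. Then $g_j$ has weight $1-e_j$, with $e_j>0$. A flat family whose fibre has the singularity $h$ at a point is locally of the form
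\begin{equation}\label{eq:versal}
h(x)+u_1g_1(x)+\cdots+u_\mu g_\mu(x)=0,
\end{equation}
where the \emph{parameters} $u_j$ are functions on the base vanishing at the image of the point \cite{AGV,El}. For a constant $u\neq0$, every singularity of the affine hypersurface \eqref{eq:versal} is simple, with Milnor number $<\mu$. A set $\cC$ of simple types is \emph{closed} if, together with $h$, it contains the types of all these singularities.

\begin{definition}\label{def:stable}
Let $f:X\to Y$ be a proper morphism of orbifolds, where $Y$ is smooth, and let $D$ be a normal crossings divisor on $Y$.
\begin{enumerate}
\item $f$ is \emph{weakly semistable} at $a\in X$ if it is locally a flat toric morphism with reduced fibres, the toric boundaries being $f^{-1}(D)$ and $D$.
\item $a$ is a \emph{simple point} of $f$ if $f$ is flat and representable at $a$, and its fibre has a simple singularity at $a$.
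\item $(f,D)$ is \emph{stable-simple} at $y\in Y$ if the points over $y$ where $f$ is not weakly semistable are simple points $a_1,\ldots,a_e$, and the parameters $u^{(i)}_j$ of all the $a_i$, together with equations of the branches of $D$, form part of a coordinate system at $y$.
\end{enumerate}
\end{definition}

When $D=\emptyset$, condition (3) says that $f$ is infinitesimally stable at $y$ in the sense of Mather \cite{Ma}, and has only simple singularities over $y$. In general, (3) implies that the subspaces $(u^{(i)}=0)$ are smooth and transverse to each other and to $D$; this is the stable simple normal crossings condition of \cite{BV}.

\begin{theorem}\label{thm:main}
Let $f:X\to Y$ be a surjective projective morphism of varieties. Let $U\subset Y$ be a nonempty smooth open set on which $(f,\emptyset)$ is stable-simple. Then there is a commutative diagram
\begin{equation}\label{eq:diagram}
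\begin{CD} X' @>\tau>> X\\ @V{f'}VV @VV{f}V\\ Y' @>\sigma>> Y\end{CD}
\end{equation}
such that
\begin{enumerate}
\item $\sigma$ and $\tau$ are modifications, and are isomorphisms over $U$ and $f^{-1}(U)$;
\item $Y'$ is smooth and $D':=Y'\setminus U$ is a normal crossings divisor;
\item $(f',D')$ is stable-simple at every point of $Y'$.
\end{enumerate}
\end{theorem}

In particular, $f'$ is flat. Nothing is assumed about $X$, $Y$ or $f$ outside $U$.

\begin{corollary}[Compactification of stable maps]\label{cor:compact}
Let $f:X\to Y$ be a surjective, projective, infinitesimally stable morphism of smooth quasiprojective varieties, of dimensions $n$ and $p$. If $p\leq7$ and $n\geq2p-3$, then $f$ extends to a morphism $f':X'\to Y'$ of proper orbifolds, with $Y'$ smooth, such that $(f',Y'\setminus Y)$ is stable-simple.
\end{corollary}

Indeed, the locus where $df$ has rank $\leq p-2$ has codimension $2(n-p+2)>n$, so it is empty. The fibres therefore have hypersurface singularities of Tjurina number $\leq p\leq7$, and these are simple. Now apply Theorem \ref{thm:main} to a projective closure of $f$. For $p\leq3$, the hypothesis on $n$ is automatic.

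The first half of the proof of Theorem \ref{thm:main} does not use stability. It gives the following result, in which even the generic fibre may be singular.

\begin{theorem}\label{thm:fibres}
Let $f:X\to Y$ be a surjective projective morphism of varieties, and let $\cC$ be a finite closed set of simple types. Let $U\subset Y$ be a nonempty smooth open set over which $f$ is flat and all singularities of the fibres have types in $\cC$. Then there is a diagram \eqref{eq:diagram}, satisfying \emph{(1)} and \emph{(2)} of Theorem \ref{thm:main}, such that every point of $X'$ is either a weakly semistable point of $f'$ or a simple point of type in $\cC$.
\end{theorem}

Theorem \ref{thm:fibres} does not extend to simple elliptic singularities, even if we admit arbitrary isolated hypersurface singularities in the new fibres.

\begin{proposition}\label{prop:counter}
Let $\IK=\mathbb C$, and let $X\subset\IP^3\times\IA^1\to\IA^1$ be the family of cubic cones
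\[
xyz+t(x^3+y^3+z^3)=0.
\]
Set $U=\{t:\,t(27t^3+1)\neq0\}$. There is no diagram \eqref{eq:diagram}, satisfying \emph{(1)} and \emph{(2)}, such that at each point $f'$ is either weakly semistable, or flat and representable with an isolated hypersurface singularity in the fibre.
\end{proposition}

\begin{remarks}
(1) The case $\cC=\emptyset$ of Theorem \ref{thm:fibres} is due to Abramovich, Temkin and W{\l}odarczyk \cite{ATW2}, together with \cite{AK,Mo}. For the opposite problem of removing simple singularities from a family of curves, see \cite{CL}.
\smallskip

\noindent(2) Orbifolds are needed in Theorem \ref{thm:fibres} because of monodromy, as for the Whitney umbrella in \cite{Ko}. Take $\cC=\{A_1,A_2\}$ and a family over a curve containing the $A_2$ points $x^2-ty^2+z^3=0$, $t\neq0$. Their limit in $X'$ has to be of type $A_2$, so the two factors of the quadratic part cannot be exchanged around the limit. Thus $t$ must locally have a square root on $Y'$.
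\smallskip

\noindent(3) We do not treat stable singularities whose fibres are not hypersurfaces. We also make no claim of functoriality, since the modifications of $Y$ in Theorem \ref{thm:fibres} involve choices.
\end{remarks}

Sections \ref{sec:tor} and \ref{sec:centres} set up a relative form of the weighted desingularization algorithm of \cite{ATW1,Mc}. The ideas there are not new: the centres are those of Quek \cite{Q} when the base is a point and are close to the aligned centres of \cite{ABTW} in general, the blowings-up are presented as in \cite{W1}, and Lemma \ref{lem:mon} is a variant of the monomialization theorem of \cite{ATW2}. We give proofs of the statements needed. Using the invariant to recognize the singularities to be kept follows \cite{BM,BV,AT}.

Two further arguments are required. First, the invariant does not distinguish the types $D_k$ from each other, or from their non-isolated limit $D_\infty:\ x^2y$. In Section \ref{sec:simple} we construct other canonical centres that separate these types; Theorem \ref{thm:fibres} follows in Section \ref{sec:fibres}. Secondly, stability is a condition on all singular points of a fibre at once. In Section \ref{sec:stable} we express it in terms of an ideal on the target. In Section \ref{sec:algorithm} we desingularize that ideal, and realize each of its transforms by a blowing-up of the source. Proposition \ref{prop:counter} is proved in Section \ref{sec:counter}.

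\section{Toroidal morphisms and invariant ideals}\label{sec:tor}
A \emph{toroidal orbifold} is an orbifold $M$ with an open subset, its \emph{interior}, which is locally isomorphic to a toric variety with its torus. The complement of the interior is the \emph{boundary}. A morphism $M\to Y$ is \emph{toroidal} if it is locally a dominant toric morphism, i.e., logarithmically smooth. It is \emph{weakly semistable} if it is also flat with reduced fibres. Unless $Y$ is a point, we always assume that the interior of $M$ is the inverse image of the interior $U$ of $Y$. All modifications will be trivial over the interiors, which stay the same throughout. We use three standard facts.
\begin{enumerate}
\item[(T1)] If $Y'\to Y$ is such a modification and $Y'$ is toroidal, then the normalized pull-back $M'\to Y'$ is toroidal. If $M\to Y$ is weakly semistable, then $M'=M\times_YY'$, and $M'\to Y'$ is weakly semistable \cite{Mo}.
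\item[(T2)] A toroidal orbifold has a toroidal modification which is smooth, with normal crossings boundary \cite{IT}.
\item[(T3)] If $Y$ is a smooth variety with simple normal crossings boundary, then $M\to Y$ becomes weakly semistable over a root stack of a smooth toroidal modification of $Y$ \cite{AK,Mo}.
\end{enumerate}
For (T3), one takes finitely many toric charts of $M$, subdivides the cones of $Y$ so that the images of the cones of $M$ are unions of cones, and extracts roots of the boundary components, of orders divisible by all multiplicities of their inverse images.

Let $\cD$ denote the sheaf of logarithmic derivations of $M$ over $Y$. It commutes with the pull-back in (T1). An ideal is \emph{invariant} if it is preserved by $\cD$. The \emph{leaf} $L_a$ through $a\in M$ is the germ of the intersection of the stratum and the fibre through $a$. It is smooth, $\cD$ maps onto its tangent sheaf, and its ideal is the largest proper invariant ideal at $a$. In (T1), leaves of $M'$ map smoothly onto leaves of $M$.

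A \emph{chart} is an \'etale open $V$ of $M$ with an \'etale morphism $V\to B\times\IA^m$ over $Y$, where $B\to Y$ is toroidal and the boundary of $V$ is pulled back from $B$. The fibres of $V\to B$ are called \emph{slices}. Every point $a$ has a chart in which $L_a$ is the slice through $a$. To get one, take in a toric model a subtorus acting over $Y$ whose orbit map is \'etale onto $L_a$, and a toric transversal $B$ to the orbit. We shrink $V$ and $B$ freely in the \'etale topology.

An invariant ideal on a chart is locally pulled back from $B$. Indeed, an ideal of $\widehat\cO_B[[x]]$ that is preserved by the $\partial/\partial x_i$ is generated by the Taylor coefficients of its elements.

\begin{lemma}\label{lem:mon}
Let $B\to Y$ be a toroidal morphism of varieties, and let $J$ be an invariant ideal on $B$ which is trivial on the interior.
\begin{enumerate}
\item If $\dim Y\leq1$, then $J$ is monomial.
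\item In general, there is a projective modification $Y'\to Y$, smooth with simple normal crossings boundary, such that the integral closure of $J\cO_{B'}$ is monomial, where $B'$ is the normalized pull-back. The same $Y'$ can be used for finitely many pairs $(B,J)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) At a boundary point, $J$ is extended from an ideal of $\IK[[P]]$, where $P$ is a saturated monoid without nontrivial units. Being invariant, this ideal is generated by common eigenvectors of the Euler derivations in $\cD$. If $Y$ is a point, these are monomials. If $Y$ is a curve, its local parameter is a monomial with exponent $p_0\in P$, and the exponents of an eigenvector lie on a line parallel to $p_0$. The monomials on such a line are totally ordered by divisibility, so the eigenvector is a monomial times a unit.

(2) The blowing-up of $J$ is flat over $U$. By \cite{RG} and resolution of singularities, we can choose $Y'$ over which its strict transform is flat. The normalization $W$ of this strict transform is the normalized blowing-up of $J\cO_{B'}$. Since $W\to Y'$ is equidimensional, each prime divisor $G\subset W$ on which $J$ vanishes dominates a boundary component of $Y'$. Over the generic point of that component, $J\cO_{B'}$ is monomial, by (1) over an algebraic closure of the function field of the component. Therefore $\ord_G$ is a toroidal valuation of $B'$. The integral closure of $J\cO_{B'}$ is defined by the inequalities $\ord_G\geq\ord_GJ$, so it is monomial.
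\end{proof}

\section{Weighted centres and the desingularization invariant}\label{sec:centres}
Let $M\to Y$ be toroidal and let $I\subset\cO_M$ be a coherent ideal. A \emph{weight} is a sequence $w=(w_1\geq\cdots\geq w_k)$ of positive rational numbers. We extend weights by zeros and order them lexicographically.

\begin{definition}
A \emph{centre} of weight $w$ at $a\in M$ is a filtration of the local ring by ideals
\[
F^p=\sum_{\alpha\in\mathbb N^k}x^\alpha K^{p-w\cdot\alpha},\qquad p\in\mathbb Q.
\]
Here the \emph{coordinates} $x_1,\ldots,x_k$ vanish at $a$ and restrict to part of a coordinate system on $L_a$, and $K$ is a decreasing multiplicative filtration by invariant ideals, with $K^p$ proper exactly when $p>0$. We write $F=(x,K)$. The centre is \emph{admissible} if $I\subset F^1$.
\end{definition}

\begin{lemma}\label{lem:replace}
Let $F=(x,K)$ be a centre, and let $\eta\in\cD$ annihilate $x_1,\ldots,x_{j-1}$.
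\begin{enumerate}
\item $\eta F^p\subset F^{p-w_j}$.
\item If $g\in F^p$, $p>0$, and $\eta g$ is a unit, then $p\leq w_j$. If $p=w_j$, then $g$ can be exchanged for a coordinate $x_i$ of weight $w_j$, $i\geq j$, without changing $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Leibniz's rule gives (1), and hence $p\leq w_j$ in (2). Suppose that $p=w_j$. Write $g=\sum_{w_i\geq p}c_ix_i+g_1$, where $g_1\in F^p$ is a sum of terms $x^\alpha\kappa$ in which $x^\alpha$ involves only coordinates of weight $<p$. In each term, either $|\alpha|\geq2$ or $\kappa$ lies in a proper invariant ideal. So $\eta g_1$ vanishes at $a$. Therefore $c_i$ is a unit for some $i\geq j$, and we can solve for $x_i$.
\end{proof}

For $a\in V(I)$, let $w(a)=w(I,a)$ denote the least weight of an admissible centre at $a$. It depends only on $I|_{L_a}$, since we can take $K^p$, $p>0$, to be the ideal of $L_a$. The reciprocals of its entries form the invariant of $I|_{L_a}$ in \cite{ATW1}. By \cite{ATW1}, the least weight exists and is unchanged by smooth pull-back of the leaf, and its values in bounded dimension admit no infinite increasing sequence. A smaller weight means a worse singularity. All entries of $w(a)$ are $\leq1$.

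\begin{definition}
Consider a chart with coordinates $x_1,\ldots,x_m$ on $\IA^m$, and write $\partial_i=\partial/\partial x_i$. A derivation of \emph{level} $i$ is an $\cO_V$-linear combination of $\partial_i,\ldots,\partial_m$. We have a \emph{contact chart} of weight $w=(w_1,\ldots,w_k)$ if, for each $j\leq k$,
\begin{equation}\label{eq:contact}
x_j=\xi_1\cdots\xi_l\,\phi,\qquad w_{i_1}+\cdots+w_{i_l}=1-w_j,
\end{equation}
for some $\phi\in I$ and derivations $\xi_1,\ldots,\xi_l$ of levels $i_1,\ldots,i_l\leq j$.

Set $H=(x_1=\cdots=x_k=0)$. For $\alpha\in\mathbb N^k$ such that $p_\alpha:=1-w\cdot\alpha>0$, let $J_\alpha$ be the smallest invariant ideal on $H$ containing $\partial^\alpha\phi|_H$ for all $\phi\in I$.
\end{definition}

\begin{lemma}\label{lem:contact}
Let $G$ be an admissible centre of weight $v\leq w$, at any point of a contact chart of weight $w$. Then $v=w$, the functions $x_1,\ldots,x_k$ are coordinates of $G$, and $J_\alpha\subset G^{p_\alpha}|_H$. In particular, these $x_i$ and all $J_\alpha$ vanish at the point.
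\end{lemma}

\begin{proof}
Suppose that $v_i=w_i$ and $x_i$ is the $i$th coordinate of $G$, for $i<j\leq k$. Then $v_j\leq w_j$. By \eqref{eq:contact} and Lemma \ref{lem:replace}(1), $x_j\in G^{w_j}$. By Lemma \ref{lem:replace}(2) with $\eta=\partial_j$, we get $v_j=w_j$, and we can take $x_j$ as the next coordinate. After $k$ steps, $v=w$. Finally, $\partial^\alpha I\subset G^{p_\alpha}$, and $G^{p_\alpha}|_H$ is invariant.
\end{proof}

\begin{proposition}\label{prop:centre}
Every $a\in V(I)$ has a contact chart $V$ of weight $w=w(a)$. On $V$, we have $w(\cdot)\geq w$. There is a finitely generated filtration $F=(x,K)$ on $V$, with zero set $(w(\cdot)=w)$, which is the smallest admissible centre of weight $w$ at each point of that set.
\end{proposition}

\begin{proof}
Take a chart in which $L_a$ is a slice, and an admissible centre $G$ of weight $w$. Suppose that its first $j-1$ coordinates satisfy \eqref{eq:contact}. Extend its coordinates to a system $y_1,\ldots,y_m$ over $B$. Every monomial $y^\beta$ of an element of $I|_{L_a}$ satisfies
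\[
\sum_{i<j}\beta_iw_i+w_j\sum_{i\geq j}\beta_i\geq1.
\]
Equality holds for some monomial $y^\beta$ of some $\phi\in I$, with $\beta_l>0$ for some $l\geq j$. Otherwise, the smaller weight $(w_1,\ldots,w_{j-1},w_j-\epsilon,\ldots,w_j-\epsilon)$ would be admissible for small $\epsilon$. Let $x_j$ be the derivative of $\phi$ such that $\partial x_j/\partial y_l=\partial_y^\beta\phi$. The latter is a unit, and $x_j\in G^{w_j}$. So $x_j$ can be taken as the $j$th coordinate of $G$. It satisfies \eqref{eq:contact}, with $\partial/\partial y_i$ of level $\min(i,j)$. By induction we get a contact chart.

After shrinking, each $J_\alpha$ is pulled back from an invariant ideal of $B$. Let $K$ be the filtration generated by these ideals, in degrees $p_\alpha$, and let $F=(x,K)$. Taylor expansion gives $I\subset F^1$. The remaining assertions follow from Lemma \ref{lem:contact}.
\end{proof}

In particular, the sets $(w(\cdot)\leq v)$ are closed, and $w(\cdot)$ has a minimum on any nonempty closed subset of $V(I)$.

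\subsection{Blowing up a centre}\label{sec:blowup}
Let $Z$ be a closed subset of the boundary of $M$. Let $F$ be a filtration of $\cO_M$ with zero set $Z$ which, near each point of $Z$, is a finitely generated admissible centre $(x,K)$ on a chart. Choose a positive integer $\ell$ that clears the denominators of the degrees of generators. Let $\wt M$ be the normalization of
\[
\Spec\bigoplus_{n\in\mathbb Z}F^{n/\ell}s^{-n},
\]
and call the zero set of the summands with $n>0$ the \emph{vertex}. The \emph{blowing-up} of $F$ is $M'=[(\wt M\setminus\text{vertex})/\IG_m]$. It is a modification of $M$, trivial outside $Z$, with exceptional divisor $(s=0)$. The \emph{transform} $I'$ of $I$ is defined by $s^{-\ell}I$.

Over a chart, $\wt M$ is \'etale over $\wt B\times\IA^m$, with coordinates $\wt x_i=s^{-\ell w_i}x_i$, where $\wt B$ is obtained from $K$ by the same construction. For sufficiently divisible $n$, $\wt B$ is the normalization of $\Spec\cO_B[s,K^ns^{-\ell n}]$, so it depends only on the integral closure of $K^n$. The ideal $K^n$ is invariant and trivial on the interior. By Lemma \ref{lem:mon}, its integral closure is monomial after a modification of $Y$; no modification is needed if $Y$ is a point. Then $\wt B$ is locally toric over $B$, so that $M'\to Y$ is toroidal. The leaves of $\wt M\setminus\text{vertex}$ map smoothly onto those of $M'$. We include this preliminary modification of $Y$ in the operation of blowing up $F$.

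\begin{proposition}\label{prop:drop}
If $F$ is given along $Z$ by Proposition \ref{prop:centre}, then $w(I',a')>w$ at every point $a'\in V(I')$ over $Z$.
\end{proposition}

\begin{proof}
Contact charts pull back under modifications of $Y$. If $\xi$ has level $i$, then $s^{\ell w_i}\xi$ is regular and of level $i$ in the coordinates $\wt x$. Multiplying \eqref{eq:contact} by $s^{-\ell w_j}$, we see that $\wt B\times\IA^m$ gives a contact chart of weight $w$ for $s^{-\ell}I$. Its ideal $\wt J_\alpha$ contains $s^{-\ell p_\alpha}J_\alpha$, because logarithmic derivations of $B$ extend to logarithmic derivations of $\wt B$ annihilating $s$. By Lemma \ref{lem:contact}, a point with invariant $\leq w$ lies on the vertex.
\end{proof}

\section{Characterization of simple singularities of a leaf}\label{sec:simple}
Let $M\to Y$ have relative dimension $r=c+d$, where $c\geq1$. We say that $I$ is in \emph{hypersurface form} if, at each $a\in V(I)$,
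\[
I=(z_1,\ldots,z_{c-1},\phi),
\]
where the $z_i$ restrict to part of a coordinate system on $L_a$. By Lemma \ref{lem:replace}, the $z_i$ can be taken as the first coordinates of any admissible centre with $w_1\leq1$. Hypersurface form is therefore preserved by blowing up such centres.

Let $\phi_a$ denote the restriction of $\phi$ to $L_a\cap(z=0)$. We call $a$ \emph{regular} if $d\phi_a\neq0$ at $a$. We say that $a$ has \emph{type} $A_k$, $D_k$ or $E_k$ if $\dim L_a=r$ and $\phi_a$ has that type; here $D_\infty$ is allowed. For a simple type $h$ with weights $\omega$, set
\[
w^h=(1,\ldots,1,\omega_1,\ldots,\omega_{d+1}),
\]
a weight of length $r$. The last two entries of $w^{D_n}$ are $\frac{n-2}{2(n-1)}$ and $\frac1{n-1}$.

\begin{lemma}\label{lem:types}
Assume that $I$ is in hypersurface form, and let $a\in V(I)$.
\begin{enumerate}
\item $a$ is regular if and only if $w(a)=(1,\ldots,1)$, of length $c$.
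\item For $h=A_k$ or $E_k$, $a$ has type $h$ if and only if $w(a)=w^h$.
\item $a$ has type $D_k$ for some $4\leq k\leq\infty$ if and only if $w(a)=w^{D_4}$.
\item If there is an admissible centre of weight $w^h$ at $a$, then $\mu(\phi_a)\geq\mu(h)$. A point of type $D_k$ has an admissible centre of weight $w^{D_n}$ if and only if $k\geq n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) is clear. At a non-regular point, write $\phi_a=q_1^2+\cdots+q_\rho^2+g$, where $g$ has order $\geq3$ in the remaining variables. The $z_i$ and $q_i$ satisfy \eqref{eq:contact} on $L_a$. So $w(a)$ consists of $c-1$ entries $1$, then $\rho$ entries $1/2$, and then the invariant $w(g)$, whose first entry is $1/\ord g$. If $g$ has order $3$ in two variables, then $g=x^3+P(y)x+Q(y)$ up to a unit and a change of coordinates, and
\[
w(g)=\left(\frac13,\ \max\left\{\frac2{3\ord P},\frac1{\ord Q}\right\}\right).
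\]
The second entry is $1/3$ exactly when the cubic part of $g$ is not a cube, i.e., for the types $D_k$. It is $1/4$, $2/9$, $1/5$ exactly for $E_6$, $E_7$, $E_8$. Since an invariant of length $r$ forces $\dim L_a=r$, this proves (2) and (3). For (4), a function of weighted order $\geq1$ for the weights $\omega$ has Milnor number at least $\prod(1/\omega_i-1)=\mu(h)$ \cite{AGV}.
\end{proof}

\begin{proposition}\label{prop:D}
Let $a$ have type $D_k$, where $5\leq n\leq k\leq\infty$ and $n<\infty$. There is a chart at $a$, with a finitely generated admissible centre $F$ of weight $w^{D_n}$, such that:
\begin{enumerate}
\item at any point of the chart, every admissible centre of weight $w^{D_n}$ contains $F$ and admits the coordinates of $F$;
\item after blowing up $F$ as in \S\ref{sec:blowup}, every point of $V(I')$ on the exceptional divisor either has invariant $>w^{D_4}$, or has type $D_j$ with $j<n$.
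\end{enumerate}
\end{proposition}

\begin{proof}
Take a chart $B\times\IA^r$ at $a$. Then $B$ has relative dimension zero over $Y$, and the slices are the leaves. By the Morse lemma with parameters and Weierstrass preparation, we can assume that
\[
\phi=q_1^2+\cdots+q_{d-1}^2+g,\qquad g=S^3+P(T)S+Q(T),
\]
in coordinates $(z,q,S,T)$ over $B$, where $P$ and $Q$ also depend on $B$. On $L_a$, the cubic part of $g$ has a double but not a triple root, so $P$ has order $2$. By the Morse lemma again, we can assume that $P=-3T^2+b$, with $b\in\cO_B$. After a change of sign of $T$ if necessary, the cubic part is $(S-T)^2(S+2T)$. Set $x=S-T$, $y=S+T$ and $\xi=\partial_x+\partial_y$. After shrinking the chart,
\begin{equation}\label{eq:D}
\xi g=3xy+b,\qquad \partial_x^2\partial_y\,g\ \text{ is a unit}.
\end{equation}
Write $\alpha>\beta$ for the last two entries of $w^{D_n}$, so that $2\alpha+\beta=1$.

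Let $G=(\,\cdot\,,K)$ be an admissible centre of weight $w^{D_n}$ at any point of the chart. We claim that $(z,q,x,y)$ are coordinates of $G$. As in Lemma \ref{lem:contact}, $G$ has coordinates $(z,q,x',y')$, for some $x',y'$. Since $\xi$, $\partial_x$ and $\partial_y$ annihilate $z$ and $q$, Lemma \ref{lem:replace} gives
\[
3xy+b\in G^{\alpha+\beta},\qquad x,\,y\in G^\beta.
\]
On the surface $(z=q=0)$ in the leaf, $g$ has order $\geq3$ and its cubic part is divisible by $x'^2$, because $\alpha+2\beta<1$. By \eqref{eq:D}, the cubic part is not divisible by $y^2$. So $x'$ and $y$ are coordinates on this surface, and we can take $y'=y$.

Now restrict to $(z=q=x'=0)$, whose complete local ring is $\widehat\cO_B[[y]]$. Write $x=\sum c_iy^i$ there. The coefficient of $y^{i+1}$ in $3xy+b$ is $3c_i$, so $c_i\in K^{\alpha-i\beta}\widehat\cO_B$. Since $z,q,x'\in G^\alpha$, it follows that $x\in G^\alpha$. By Lemma \ref{lem:replace}, we can take $x'=x$. This proves the claim.

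Let $F$ be generated by $z,q,x,y$, together with the Taylor coefficient of $x^iy^j$ in $g$, in degree $1-i\alpha-j\beta$, whenever this degree is positive. Then $I\subset F^1$, and the claim gives $F\subset G$. By Lemma \ref{lem:types}(4), some $G$ exists at $a$, so $F$ is a centre at $a$. This proves (1).

For (2), consider $\wt B\times\IA^r$ and $\wt g=s^{-\ell}g$. The relations \eqref{eq:D} hold for $\wt g$, with $\wt x$, $\wt y$, $s^{\ell\alpha}\xi$ and $s^{-\ell(\alpha+\beta)}b$ in place of $x$, $y$, $\xi$ and $b$. The claim therefore applies to each slice, with base a point. It shows that a slice has no admissible centre of weight $w^{D_n}$ outside the vertex.

On a slice in $(s=0)$, $\wt g$ is a polynomial whose terms have weights $\leq1$. It involves $\wt x^2\wt y$, and no multiple of $\wt x^3$, since $3\alpha>1$. So the cubic part of its Taylor expansion at any point is not a cube. Hence, at a point of the slice outside the vertex, the hypersurface is smooth, or has corank $\leq1$, or has type $D_j$ with $j<n$. In the first two cases the invariant is $>w^{D_4}$. Finally, the slices map smoothly onto the leaves of $M'$. Indeed, $\wt B$ has relative dimension one over $Y$, so the logarithmic derivations are generated by those along the slices and the generator of the $\IG_m$-action. This proves (2).
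\end{proof}

\begin{corollary}\label{cor:common}
At a point of simple type $h$, any two admissible centres of weight $w^h$ have a common system of coordinates.
\end{corollary}

\begin{proof}
For $D_n$, $n\geq5$, use Proposition \ref{prop:D}. For the other types, $w(a)=w^h$, so Lemma \ref{lem:contact} and Proposition \ref{prop:centre} apply.
\end{proof}

\section{Desingularization of the fibres preserving simple singularities}\label{sec:fibres}

\begin{proof}[Proof of Theorem \ref{thm:fibres}]
By resolution of singularities, we can assume that $Y$ is smooth and $Y\setminus U$ is a simple normal crossings divisor. Let $d=\dim X-\dim Y$. Embed $X$ in $M=\IP^r\times Y$, where $c=r-d\geq1$, and let $I$ be its ideal. We keep the notation $M$, $Y$, $I$ for the successive transforms.
\medskip

\noindent\textbf{Step 1.} \emph{Put $I$ in hypersurface form.} The number of entries $1$ of $w(a)$ is the rank of the linear part of $I|_{L_a}$. Over $U$, this number is at least $c-1$. Suppose that it is smaller somewhere. Let $w$ be the minimum of the invariant, and let $Z=(w(\cdot)=w)$. Then $Z$ is closed and lies in the boundary. The centres of Proposition \ref{prop:centre} glue along $Z$, since each is the smallest admissible centre of weight $w$. Blow up the resulting filtration. By Proposition \ref{prop:drop}, the minimum increases.

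After finitely many repetitions, $I$ contains, at each point of $V(I)$, functions $z_1,\ldots,z_{c-1}$ that are independent on the leaf. Make $M$ smooth by (T2). The closure of $f^{-1}(U)$ is then locally a divisor in the smooth space $(z=0)$. Replace $I$ by the ideal of this closure, which is in hypersurface form.
\medskip

\noindent\textbf{Step 2.} \emph{Remove the unwanted singularities of the leaves.} Call a point of $V(I)$ \emph{good} if it is regular or has type in $\cC$, and \emph{bad} otherwise. The good locus is open, by \eqref{eq:versal} and because $\cC$ is closed. It contains all points over $U$. Modifications of $Y$ preserve the invariant, and preserve both good and bad points.

Let $w$ be the minimum of the invariant on the bad locus, and let $Z$ be the closed set of bad points with invariant $w$. There are two cases.

Suppose that $w\neq w^{D_4}$, or that $D_4\notin\cC$. By Lemma \ref{lem:types}, all points with invariant $w$ are bad, so $Z=(w(\cdot)=w)$. Blow up as in Step 1. All points over $Z$ then have invariant $>w$.

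Suppose that $w=w^{D_4}$ and $D_4\in\cC$. Let $n\geq5$ be the least integer such that $D_n\notin\cC$. Then $Z$ is the set of points of types $D_k$, $n\leq k\leq\infty$. Near a point of $Z$ the invariant is $\geq w^{D_4}$, so by Lemma \ref{lem:types} the zero set of the centre of Proposition \ref{prop:D} is $Z$. These centres glue, by part (1) of that proposition. After blowing up, by part (2), every point over $Z$ is good or has invariant $>w$.

In both cases, the minimum of the invariant on the bad locus increases. After finitely many blowings-up, all points are good.
\medskip

\noindent\textbf{Step 3.} \emph{Make $M\to Y$ weakly semistable}, using (T3). Set $Y'=Y$ and $X'=V(I)$. At a regular point, $X'$ is of the form $B\times\IA^{m-c}$ in a chart $B\times\IA^m$, so it is weakly semistable over $Y'$.

At a point $a$ of type in $\cC$, the leaf is open in the fibre of $M$, which is reduced. So $M\to Y$ is smooth at $a$. It is also representable at $a$. Otherwise, the fixed locus of a nontrivial element of the relative stabilizer would be smooth over $Y$, and would thus have points over $U$, where $M$ is a scheme. Hence $X'$ is a flat family of hypersurfaces at $a$, and $a$ is a simple point.

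Since $X'$ is flat over $Y'$, it is the closure of $f^{-1}(U)$. It is therefore a modification of $X$, trivial over $f^{-1}(U)$.
\end{proof}

\section{Characterization of stable points}\label{sec:stable}
Fix a finite closed set $\cC$, and a positive integer $N$ such that $N/e_j$ is an integer for all $j$ and all types in $\cC$. A \emph{model} is a proper weakly semistable morphism $M\to Y$ of toroidal orbifolds, with an ideal $I$ in hypersurface form all of whose points are good. We no longer require $Y$ to be smooth.

As in Step 3 above, $M\to Y$ is smooth and representable at each non-regular point of $V(I)$. At such a point we have a \emph{normal form}
\begin{equation}\label{eq:normal}
I=\Big(z_1,\ldots,z_{c-1},\ h(x)+\sum_ju_jg_j(x)\Big),\qquad u_j\in\cO_Y.
\end{equation}
It determines an admissible centre of weight $w^h$, with coordinates $(z,x)$, and with $K$ generated by the $u_j$ in degrees $e_j$.

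The non-regular locus is proper and quasi-finite over $Y$. Let $a_1,\ldots,a_e$ be its points over $y\in Y$, with parameters $u^{(i)}_j$. We call $y$ \emph{stable} if all these parameters together restrict to part of a coordinate system on the stratum through $y$. Equivalently, the Kodaira--Spencer map from the tangent space of the stratum to the sum of the Tjurina algebras of the $a_i$ is surjective. Stability is an open condition, because the $g_j$ span the Jacobian algebra of the polynomial \eqref{eq:versal} for every value of $u$.

Let $\nu(y)$ be the non-increasing sequence of the Milnor numbers of the $a_i$. Such sequences are well-ordered lexicographically. By \eqref{eq:normal} and properness, near $y$ we have
\begin{equation}\label{eq:nu}
\nu(\cdot)\leq\nu(y),\quad\text{with equality exactly where all }u^{(i)}_j\text{ vanish}.
\end{equation}

\begin{definition}
The \emph{parameter ideal} $\cP$ at $y$ is the integral closure of the ideal generated by the powers $u_j^{N/e_j}$ of the parameters of all the $a_i$.
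\end{definition}

\begin{lemma}\label{lem:param}
The parameter ideal does not depend on the choice of the normal forms.
\end{lemma}

\begin{proof}
Consider two normal forms at a point of type $h$, with centres $F_1$ and $F_2$. Let $\gamma:\Spec\IK[[t]]\to Y$ be an arc at $y$, and let $\theta_1,\theta_2$ be the corresponding values of $\min_j(\ord\gamma^*u_j)/e_j$. By the valuative criterion for integral closure, it is enough to show that $\theta_1=\theta_2$. Suppose that $\theta:=\theta_1<\theta_2$. After a ramified base change, we can assume that $\theta$ and all $\theta\omega_i$ are integers.

Pull back to the arc, and adjoin to the local ring the quotients of the coordinates of $F_1$ by the powers $t^{\theta w^h_i}$. The resulting ring is the sum of the modules $t^{-\theta p}F_1^p$, for $\theta p\in\mathbb N$, so it does not depend on the coordinates chosen for $F_1$. Modulo $t$, it is the polynomial ring in the divided coordinates. Let $I_0$ be the ideal of this polynomial ring induced by $t^{-\theta}I$.

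In the coordinates of the first normal form, $I_0$ has the form \eqref{eq:normal} with constant parameters that are not all zero. So all singularities of $V(I_0)$ have Milnor number $<\mu(h)$.

On the other hand, by Corollary \ref{cor:common}, we can use coordinates common to $F_1$ and $F_2$. Since $I\subset F_2^1$ and $\theta_2>\theta$, the ideal $I_0$ is generated by homogeneous polynomials of weight $1$ in these coordinates. By Lemma \ref{lem:types}(4), $V(I_0)$ has a point with Milnor number $\geq\mu(h)$; a contradiction.
\end{proof}

We can apply Section \ref{sec:centres} to $\cP$ and the morphism from $Y$ to a point, whose leaves are the strata of $Y$. List all parameters at $y$ as $u_1,\ldots,u_k$, in such a way that $w^*=(e_1/N,\ldots,e_k/N)$ is non-increasing.

\begin{proposition}[Characterization of stability]\label{prop:stable}
If $y$ is stable, then $w(\cP,y)=w^*$. Otherwise, $w(\cP,y)<w^*$.
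\end{proposition}

\begin{proof}
We work on the stratum. There the ideals of a centre are integrally closed, so a centre is admissible for $\cP$ exactly when each $u_j$ has order $\geq w^*_j$.

If the $u_j$ are independent, they are the coordinates of an admissible centre of weight $w^*$. They also give a contact chart, since $u_j$ is a constant multiple of $\partial_j^{N/e_j-1}u_j^{N/e_j}$. So $w(\cP,y)=w^*$.

Suppose that they are dependent. After reordering parameters of equal weight, there is an index $j$ such that $du_1,\ldots,du_{j-1}$ are independent at $y$, and their span contains $du_l$ whenever $w^*_l=w^*_j$. Complete $u_1,\ldots,u_{j-1}$ to a coordinate system. Give $u_i$ the weight $w^*_i$, for $i<j$, and give all other coordinates the weight $w^*_j-\epsilon$, where $\epsilon>0$ is small. A parameter $u_l$ with $w_l^*=w^*_j$ is a linear combination of $u_1,\ldots,u_{j-1}$ modulo the square of the maximal ideal, so it has order $\geq w^*_j$. Any later parameter has order $\geq w^*_j-\epsilon\geq w^*_l$. This centre is admissible, and its weight is $<w^*$.
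\end{proof}

\section{Algorithm for the main theorem}\label{sec:algorithm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Only finitely many types occur over $U$; let $\cC$ be a finite closed set containing them. Section \ref{sec:fibres} provides a model, which is stable on $U$. Suppose that it has unstable points. Let $\nu_0$ be the maximum of $\nu$ on the unstable locus. By \eqref{eq:nu} and Lemma \ref{lem:param}, the parameter ideals along $S=(\nu=\nu_0)$ glue to an ideal $\cP$ with zero set $S$, on the open set $(\nu\leq\nu_0)$. Let $w_0$ be the minimum of $w(\cP,\cdot)$ on the unstable points of $S$, and let $Z$ be the set of unstable points of $S$ where it is attained. Then $Z$ is closed in $Y$ and disjoint from $U$.
\medskip

\noindent\textbf{Step 1.} \emph{Blow up the target.} Near a point of $Z$, the types of the singularities are constant along $S$, and so is $w^*$. By Proposition \ref{prop:stable}, $Z$ coincides locally with $(w(\cP,\cdot)=w_0)$. The centres of Proposition \ref{prop:centre} for $\cP$ therefore glue to a filtration on $Y$ with zero set $Z$. Blow it up, taking $\ell=Nq$, where $q$ is sufficiently divisible; in particular, all $q\omega_i$ and $qe_j$ should be integers. We get a toroidal orbifold $Y_1$.

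Let $t$ be a local equation of the exceptional divisor. Then $t^{Nq}$ divides $\cP\cO_{Y_1}$. Since $Y_1$ is normal, the parameters of every non-regular point over $Z$ satisfy
\[
u_j=t^{qe_j}u_j',\qquad u_j'\in\cO_{Y_1}.
\]
The transform $\cP'$ has the same integral closure as the ideal generated by the $(u'_j)^{N/e_j}$. By Proposition \ref{prop:drop}, $w(\cP',\cdot)>w_0$ over $Z$.
\medskip

\noindent\textbf{Step 2.} \emph{Blow up the source.} Pull the model back to $Y_1$. At each non-regular point over $(t=0)$, consider the centre $G$ of weight $w^h$ with the coordinates $(z,x)$ of \eqref{eq:normal}, and with $K$ generated by $t$ in degree $1/q$. It is admissible, by Step 1. By Corollary \ref{cor:common}, it does not depend on the normal form. So these centres glue. Blow them up, taking $\ell=q$.

In the notation of \S\ref{sec:blowup}, $\wt B=(t=s\,\wt t\,)\subset Y_1\times\IA^2$. This is weakly semistable over $Y_1$; hence so is the blowing-up, and no modification of $Y_1$ is needed. The transform of $I$ is
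\begin{equation}\label{eq:transform}
\Big(\wt z_1,\ldots,\wt z_{c-1},\ h(\wt x)+\sum_j\wt t^{\;qe_j}u'_j\,g_j(\wt x)\Big),
\end{equation}
and the vertex is $(\wt z=\wt x=\wt t=0)$. The zeros of \eqref{eq:transform} with $\wt t=0$ outside the vertex are regular, because $h$ has an isolated singularity. On the chart $\wt t=1$, \eqref{eq:transform} is a normal form with parameters $u'_j$. We have thus obtained a new model.

Let $y_1\in Y_1$ lie over $Z$. The non-regular points over $y_1$ are the singular points of the affine hypersurfaces \eqref{eq:versal} with parameters $u'(y_1)$. So $\nu(y_1)\leq\nu_0$, with equality exactly when all $u'_j$ vanish at $y_1$. In that case, the new parameter ideal is the integral closure of $\cP'$, and its invariant is $>w_0$.
\medskip

\noindent\textbf{Step 3.} \emph{Iterate.} Nothing has changed outside $Z$. So either $\nu_0$ has decreased, or $\nu_0$ is the same and $w_0$ has increased. After finitely many iterations of Steps 1 and 2, every point is stable.

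Finally, make the base smooth by (T2), and pull back the model. Stability is preserved, because the new strata map smoothly onto the old ones. Let $Y'$ be the base and let $X'=V(I)$. As in Step 3 of Section \ref{sec:fibres}, $X'$ is a modification of $X$, and $f':X'\to Y'$ is weakly semistable at the regular points. The remaining points are simple, and their parameters are independent on each stratum of $D'=Y'\setminus U$. Thus $(f',D')$ is stable-simple. All modifications used are trivial over $U$.
\end{proof}

\section{Non-simple singularities}\label{sec:counter}

\begin{proof}[Proof of Proposition \ref{prop:counter}]
For $t\in U$, let $C_t$ be the affine cone in the fibre $X_t$. Its vertex is a singularity of type $\wt E_6$, and the $j$-invariant of the corresponding cubic curve tends to $\infty$ as $t\to0$.

Suppose that a diagram exists, and pass to a uniformizing disc of $Y'$ over $t=0$. Since $f'$ is proper, the vertices have a limit $a\in X'$. The morphism $f'$ is not weakly semistable at $a$, since it would then be smooth at nearby points over $U$. So, near $a$, $X'$ is a flat family of surfaces in $\mathbb C^3$, whose special fibre has an isolated singularity $(h_0=0)$.

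Let $\Delta$ be a small Milnor ball for $h_0$. For small $t\neq0$, $\tau$ identifies $X'_t\cap\Delta$ with a neighbourhood of the vertex in $C_t$. The Milnor fibre of $h_0$ is obtained from $X'_t\cap\Delta$ by replacing a small conical neighbourhood of the vertex with the Milnor fibre $\Phi$ of $\wt E_6$. The same replacement in the whole of $C_t$ gives the interior of $\Phi$. Hence the Milnor fibre of $h_0$ embeds in $\Phi$, preserving orientation.

The intersection form of $\Phi$ is negative semidefinite, so the same is true for $h_0$. By Arnold's classification \cite{Ar,AGV}, $h_0$ is simple or of type $\wt E_6$, $\wt E_7$ or $\wt E_8$. Its multiplicity is at least $3$, by semicontinuity, so it has type $\wt E_6$. Its cubic part therefore defines a smooth curve. The cubic parts at the vertices converge to it, so their $j$-invariants are bounded; a contradiction.
\end{proof}

\end{document}
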